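\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\op}{\overline\partial}
\newcommand{\og}{\overline g}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Minimal surfaces from first linearizations]{Determining a minimal surface from first linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of C\^arstea, Lassas, Liimatainen and Tzou: the Dirichlet-to-Neumann map of the minimal surface equation determines a minimal surface of planar topology in a $3$-dimensional Riemannian manifold, together with its second fundamental form, up to an isometry.

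Like the earlier proofs, ours starts from uniqueness in the linear Calder\'on problem, which gives the conformal class. The second and third linearizations, and the asymptotic analysis that comes with them, are replaced by the observation that a certain tensor is holomorphic and vanishes on the boundary. The argument needs no a priori information on the boundary, and it determines the ambient metric near the surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The minimal surface equation and the main result}

Let $\Sigma$ be a compact connected surface with nonempty boundary and let $I\subset\R$ be an open interval containing $0$. We equip $N=I\times\Sigma$ with a metric in Fermi form,
\[
 \og=ds^2+g(\,\cdot\,,s),
\]
where $g(\,\cdot\,,s)$ is a family of Riemannian metrics on $\Sigma$. Manifolds, metrics and potentials are $C^\infty$ up to the boundary. For $u:\Sigma\to I$ we write
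\[
 g_u(x)=g(x,u(x)),\qquad W=\big(1+|du|_{g_u}^2\big)^{1/2}.
\]
The graph $\{(u(x),x):x\in\Sigma\}$ is minimal when its mean curvature $H(u)$ vanishes:
\begin{multline}\label{eq:mse}
 H(u)=-\frac{1}{\sqrt{\det g_u}}\,\p_i\Big(\frac{\sqrt{\det g_u}}{W}\,g_u^{ij}\p_ju\Big)\\
 +\frac{1}{2W}(\p_sg^{-1})_u(du,du)+\frac W2\,\mathrm{Tr}(g^{-1}\p_sg)_u=0.
\end{multline}

We call $\Sigma$ a \emph{nondegenerate minimal surface} if $u=0$ solves \eqref{eq:mse} and $0$ is not a Dirichlet eigenvalue of the linearization at $u=0$. This is the standing assumption under which the boundary measurements are defined in \cite{CLLT23}. Fix $0<\alpha<1$. If $\delta>0$ is small, then every $f$ in
\[
 U_\delta=\{f\in C^\infty(\p\Sigma):\|f\|_{C^{2,\alpha}(\p\Sigma)}<\delta\}
\]
is the boundary value of a unique small solution $u=u_f$ of \eqref{eq:mse}, see Section \ref{sec:wp}. The \emph{Dirichlet-to-Neumann map} (DN map) is
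\[
 \Lambda_{\og}(f)=\p_\nu u|_{\p\Sigma},
\]
where $\nu$ is the outward unit normal of $\p\Sigma$ for the metric $g_u$. The scalar second fundamental form of $\{0\}\times\Sigma$ is $\eta=\frac12\p_sg|_{s=0}$.

\begin{theorem}\label{thm:main}
For $\beta=1,2$, let $\Sigma_\beta$ be a nondegenerate minimal surface in $N_\beta=I\times\Sigma_\beta$ with the metric $\og_\beta=ds^2+g_\beta(\,\cdot\,,s)$. Suppose that the two surfaces have a common boundary $\p\Sigma$, and that there are a bounded smooth domain $\Omega\subset\R^2$ and diffeomorphisms $\Sigma_\beta\to\overline\Omega$ which agree on $\p\Sigma$.

If $\Lambda_{\og_1}=\Lambda_{\og_2}$ on $U_\delta$ for some $\delta>0$, then there are $s_0>0$ and a diffeomorphism $F:\Sigma_1\to\Sigma_2$ with $F|_{\p\Sigma}=\Id$ such that
\begin{equation}\label{eq:conclusion}
 F^*g_2(\,\cdot\,,s)=g_1(\,\cdot\,,s)\quad\text{for }|s|<s_0.
\end{equation}
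In particular, $F$ is an isometry of the minimal surfaces and $F^*\eta_2=\eta_1$.
\end{theorem}

The last sentence of the theorem is the main result of C\^arstea, Lassas, Liimatainen and Tzou \cite[Theorem 1.1]{CLLT23}. They assume in addition that the tensors $\p_s^kg_\beta|_{s=0}$, $k=0,1,2$, agree to infinite order on $\p\Sigma$. We will not need this assumption.

The only result on inverse problems quoted in our proof is the linear uniqueness theorem of Imanuvilov, Uhlmann and Yamamoto \cite{IUY}, which is also the starting point of \cite{CLLT23}. Planarity is used only to apply that theorem. If we quote instead its extension to general surfaces from the preprint \cite{CLT}, the same proof gives the following.

\begin{theorem}\label{thm:main2}
Theorem \ref{thm:main} holds for orientable $\Sigma_1$ and $\Sigma_2$ without the assumption involving $\Omega$. If moreover $\Sigma_1=\Sigma_2$ and $g_2(\,\cdot\,,0)=c\,g_1(\,\cdot\,,0)$, then $c\equiv1$ and $\eta_1=\eta_2$.
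\end{theorem}

\subsection{Sketch of the proof of the main theorem}

We linearize the equation once, but at every small solution. For boundary values $f_\eps=\sum_j\eps_jf_j$, the linear theorem gives a conformal map $F_\eps$ between the two minimal graphs which matches their Jacobi fields. It says nothing about the conformal factor or the second fundamental forms.

Using $F_\eps$, we parametrize both families of graphs by $\Sigma_1$. When $\eps_j$ varies, the two families then move with the same normal velocity $\phi_j$. Let $Y_j$ be the difference of their tangential velocities. Since mixed derivatives commute,
\[
 Y_j\phi_k=Y_k\phi_j,
\]
and this forces $Y_j=T(d\phi_j)$ for a single tensor $T$. Since all the maps $F_\eps$ are conformal, $T$ is holomorphic. It vanishes on the boundary, and so $T=0$.

It follows that the maps $F_\eps$ are locally the restrictions of one map $\Psi$ between the ambient manifolds. The differential of $\Psi$ sends the unit normals of the first family to those of the second. These normals fill an open set of directions, so $\Psi$ is an isometry.

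\subsection{Previous literature}

Linearizing a nonlinear DN map at nonzero solutions is an idea of Isakov \cite{Isakov}, used for quasilinear equations by Sun \cite{Sun}. The closest precedent for our strategy is the work of Sun and Uhlmann \cite{SU} on the equation $\nabla\cdot A(x,u)\nabla u=0$. They obtain a diffeomorphism from the linear theory for each boundary value, and then show that it does not depend on that value. The higher order linearization method, in which one differentiates several times at the zero solution, comes from \cite{KLU} and was brought to elliptic equations in \cite{FO,LLLS}.

Our auxiliary tools are known. The embedding of a manifold by solutions is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}. It rests on the Runge approximation argument of Lax and Malgrange \cite{Lax,Mal}. Boundary determination by oscillating data goes back to Kohn and Vogelius \cite{KV}, see also \cite{LU}. We prove the versions that we use.

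\subsubsection{Inverse problems for minimal surfaces}

Alexakis, Balehowsky and Nachman \cite{ABN} recovered a metric on a $3$-ball from areas of minimal disks, under foliation and curvature assumptions. The use of the linear Calder\'on problem for the Jacobi operators of a whole family of minimal surfaces, including tilted ones, is due to them. Conformally Euclidean metrics were studied in \cite{Nur} and product metrics in \cite{CLLO}. An approach through integral geometry is developed in \cite{BLST}. For the relation of the DN map to areas and to the AdS/CFT correspondence, see \cite{CLLT23}.

After the linear step, the proof in \cite{CLLT23} recovers the second fundamental form and the conformal factor from the second and third linearizations. It does so by stationary phase and a calculus for the remainders of complex geometric optics solutions (CGOs). C\^arstea, Liimatainen and Tzou \cite{CLT} removed the topological assumption and shortened the remainder estimates by using phases without critical points. Theirs is the simplest earlier proof that we know. It still requires both higher linearizations and the asymptotics of products of three and four CGOs. None of this is needed below, where CGOs occur only inside the quoted linear theorem.

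In the recent paper \cite{CLLT26}, the ambient metric is recovered on regions foliated by minimal surfaces. That paper takes the determination of the individual leaves from \cite{CLLT23,CLT} as an input, and then finds the lapse and the shift of the foliation. Our normal and tangential velocities are a lapse and a shift, but we argue in the opposite order. With many parameters, the shifts can be compared while only the conformal classes are known, and the geometry of the surfaces then follows.

\subsection{Organization of the paper}

Section \ref{sec:prelim} treats the first linearization and states the linear uniqueness theorem. Section \ref{sec:rigid} contains the rigidity lemma for the vector fields $Y_j$. The theorems are proved in Section \ref{sec:proof}. Two standard lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We use the nonnegative Laplacian and real potentials. An operator $L=\Delta_\gamma+q$ on $\Sigma$ is \emph{nondegenerate} if $0$ is not a Dirichlet eigenvalue. Its DN map is then
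\[
 \Lambda_L:\phi|_{\p\Sigma}\mapsto\p_n\phi|_{\p\Sigma},\qquad L\phi=0,
\]
where $n$ is the outward unit normal for $\gamma$. We fix a parameter $t\in\R/2\pi\mathbb Z$ on each component of $\p\Sigma$. In boundary normal coordinates, $\gamma=dr^2+\rho(t,r)^2dt^2$.

\subsection{Local well posedness}\label{sec:wp}

The graph of $u$ has induced metric and upward unit normal
\begin{equation}\label{eq:graph}
 \gamma=g_u+du\otimes du,\qquad \xi=W^{-1}(\p_s-\nabla^{g_u}u).
\end{equation}
A variation $v$ of $u$ therefore has normal component $v/W$. If $H(u)=0$, the classical formula for the variation of the mean curvature \cite[Chapter 1]{CM} reads
\begin{equation}\label{eq:jacobi}
 \frac{d}{d\eps}\Big|_{\eps=0}H(u+\eps v)=L(v/W),\qquad
 L=\Delta_\gamma-|\eta|_\gamma^2-\mathrm{Ric}_{\og}(\xi,\xi).
\end{equation}
Here $\eta$ is the second fundamental form of the graph, and $L$ is its \emph{Jacobi operator}.

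Consider $u\mapsto(H(u),u|_{\p\Sigma})$ as a smooth map from a neighborhood of $0$ in $C^{2,\alpha}(\Sigma)$ to $C^\alpha(\Sigma)\times C^{2,\alpha}(\p\Sigma)$. For a nondegenerate minimal surface its derivative is invertible at $0$, and hence near $0$. The inverse function theorem gives the solutions $u_f$, $f\in U_\delta$, for small $\delta$. By \eqref{eq:jacobi}, their Jacobi operators are nondegenerate. Each $u_f$ is smooth by Schauder theory. Applying the inverse function theorem at $u_f$ in every $C^{k,\alpha}$, we see that $u_f(x)$ is jointly smooth in $x$ and in any finite set of parameters on which $f$ depends smoothly.

\subsection{The first linearization of the DN map}

Fix $f\in U_\delta$ and let $u=u_f$. On $\p\Sigma$, let $\tau=\p_t/|\p_t|_{g_u}$ and set
\[
 a=\p_\tau f,\qquad b=\Lambda_{\og}(f),\qquad\text{so that}\quad W^2=1+a^2+b^2.
\]
By \eqref{eq:graph} we have $\gamma(\tau,\tau)=1+a^2$, $\gamma(\tau,\nu)=ab$ and $\gamma(\nu,\nu)=1+b^2$. The $\gamma$-orthogonal decomposition of $\nu$ is thus
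\begin{equation}\label{eq:nu}
 \nu=\frac{W}{\sqrt{1+a^2}}\,n+\frac{ab}{1+a^2}\,\tau.
\end{equation}
Vary $f$ in the direction $Wh$, where $h\in C^\infty(\p\Sigma)$. By \eqref{eq:jacobi}, the variation of $u$ is $W\phi$, where $L\phi=0$ and $\phi|_{\p\Sigma}=h$. The vector $\nu=\nu(x,s)|_{s=f(x)}$ varies by $Wh\,\p_s\nu$. Hence \eqref{eq:nu} gives
\begin{equation}\label{eq:linDN}
 \frac{d}{d\eps}\Big|_{\eps=0}\Lambda_{\og}(f+\eps Wh)
 =\frac{W^2}{\sqrt{1+a^2}}\,\Lambda_Lh+\frac{abW}{1+a^2}\,\p_\tau h+\mu h,
\end{equation}
where the function $\mu=\p_\nu W+W\,du(\p_s\nu)$ does not depend on $h$.

The function $\mu$ is not known a priori. The following lemma, proved in the Appendix, shows that this does no harm.

\begin{lemma}\label{lem:boundary}
Let $L_\beta=\Delta_{\gamma_\beta}+q_\beta$, $\beta=1,2$, be nondegenerate operators on surfaces with a common boundary $\p\Sigma$. If $\Lambda_{L_1}-\Lambda_{L_2}$ is multiplication by a smooth function, then $\gamma_1$ and $\gamma_2$ induce the same length element on $\p\Sigma$, and $\Lambda_{L_1}=\Lambda_{L_2}$.
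\end{lemma}

\subsection{The linear Calder\'on problem}

We quote the following result.

\begin{theorem}[{\cite[Theorem 1.1]{IUY}}]\label{thm:IUY}
Let $\Omega\subset\R^2$ be a bounded smooth domain and let $L_\beta=\Delta_{\gamma_\beta}+q_\beta$, $\beta=1,2$, have smooth coefficients on $\overline\Omega$. Assume that
\begin{enumerate}
 \item[(a)] for some smooth $\sigma>0$, the tensor $\gamma_1-\sigma\gamma_2$ and its normal derivative vanish on $\p\Omega$;
 \item[(b)] the sets $\{(\phi|_{\p\Omega},\,\p_{n_\beta}\phi\,dS_{\gamma_\beta}):\phi\in H^1(\Omega),\ L_\beta\phi=0\}$ coincide.
\end{enumerate}
Then there are a $C^2$ diffeomorphism $F$ of $\overline\Omega$ and a function $c>0$ such that
\begin{equation}\label{eq:gauge}
 F|_{\p\Omega}=\Id,\qquad F^*\gamma_2=c\gamma_1,\qquad q_1=c\,F^*q_2.
\end{equation}
\end{theorem}

This is the case of full data and no first order terms. The statement in \cite{IUY} also allows conjugation by a nonvanishing function equal to $1$ on the boundary. In our case that function is identically $1$, as one sees by comparing first order terms.

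\begin{corollary}\label{cor:linear}
Let $\Sigma_1,\Sigma_2$ be as in Theorem \ref{thm:main}, and let $L_\beta=\Delta_{\gamma_\beta}+q_\beta$ be nondegenerate on $\Sigma_\beta$. Suppose that $\gamma_1,\gamma_2$ induce the same length element on $\p\Sigma$ and that $\Lambda_{L_1}=\Lambda_{L_2}$. Then there is a $C^2$ diffeomorphism $F:\Sigma_1\to\Sigma_2$ with
\[
 F|_{\p\Sigma}=\Id,\qquad F^*\gamma_2=c\gamma_1,\qquad c|_{\p\Sigma}=1,
\]
and $\phi_2\circ F=\phi_1$ whenever $L_\beta\phi_\beta=0$ and $\phi_1=\phi_2$ on $\p\Sigma$.
\end{corollary}

\begin{proof}
Identify both surfaces with $\overline\Omega$. Then (b) holds, and we arrange (a) by a change of variables. In the respective boundary normal coordinates, $\gamma_\beta=dr^2+\rho_\beta^2dt^2$ with $\rho_2=(1+2\kappa(t)r)\rho_1+O(r^2)$ for some function $\kappa$. By uniqueness of collars, there is a diffeomorphism of $\overline\Omega$ which near the boundary is $(t,r)\mapsto(t,r+\kappa(t)r^2)$, from the first coordinates to the second. It pulls $\gamma_2$ back to $(1+2\kappa r)^2\gamma_1+O(r^2)$. After this pullback both (a) and (b) hold, so we obtain \eqref{eq:gauge}.

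Equality of the length elements gives $c|_{\p\Sigma}=1$. In dimension two $\Delta_{c\gamma}=c^{-1}\Delta_\gamma$, so $L_1(\phi_2\circ F)=c\,(L_2\phi_2)\circ F=0$. The last claim follows from uniqueness for the Dirichlet problem.
\end{proof}

\section{Families of solutions and a rigidity lemma}\label{sec:rigid}

In this section $L=\Delta_\gamma+q$ is any Schr\"odinger operator on a compact connected surface $\Sigma$ with nonempty boundary.

\subsection{Choice of solutions}

The $2$-jets of functions at a point $x$ form a space of dimension six, in which the condition $L\phi(x)=0$ defines a hyperplane. We say that real solutions $\phi_1,\dots,\phi_m\in C^\infty(\Sigma)$ of $L\phi=0$ form a \emph{full family} if
\begin{enumerate}
 \item[(i)] the map $(\phi_1,\dots,\phi_m):\Sigma\to\R^m$ is an embedding;
 \item[(ii)] at every $x\in\Sigma$ their $2$-jets have rank five, so that they span this hyperplane.
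\end{enumerate}
By (ii), the $1$-jets $(\phi_j(x),d\phi_j(x))$ span $\R\oplus T_x^*\Sigma$. Since $\Sigma$ is compact, fullness persists when the operator and its solutions are slightly deformed in a smooth way. The next lemma is a form of Runge approximation and is proved in the Appendix.

\begin{lemma}\label{lem:runge}
The operator $L$ has a full family of solutions.
\end{lemma}

\subsection{The rigidity lemma}

The following lemma takes the place of the asymptotic analysis in the earlier proofs. We denote the Lie derivative by $\mathcal L$.

\begin{lemma}\label{lem:rigid}
Let $\phi_1,\dots,\phi_m$ be a full family, and let $Y_1,\dots,Y_m$ be smooth real vector fields on $\Sigma$ which vanish on $\p\Sigma$. Suppose that for all $j,k$
\begin{align}
 Y_j\phi_k&=Y_k\phi_j,\label{eq:sym}\\
 \mathcal L_{Y_j}\gamma&=\phi_jK+\lambda_j\gamma,\label{eq:conf}
\end{align}
where the $\lambda_j$ are functions and $K$ is a symmetric $2$-tensor independent of $j$. Then $Y_j=0$ for all $j$.
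\end{lemma}

\begin{proof}
The covectors $d\phi_k(x)$ span $T_x^*\Sigma$. If $\sum_ja_jd\phi_j(x)=0$, then by \eqref{eq:sym} they all annihilate $\sum_ja_jY_j(x)$, so this vector is zero. Hence there is a bundle map $T:T^*\Sigma\to T\Sigma$ with
\[
 Y_j=T(d\phi_j),\qquad j=1,\dots,m.
\]
It is smooth, since locally two of the $d\phi_j$ form a coframe, and it vanishes on $\p\Sigma$.

Let $z$ be a local isothermal coordinate, $\gamma=e^{2\omega}|dz|^2$, and write $\p=\p_z$, $\op=\p_{\overline z}$. Near a boundary point we obtain $z$ by first extending $\gamma$ across the boundary. The $z$-component of $Y_j$ is
\[
 dz(Y_j)=A\,\p\phi_j+B\,\op\phi_j,
\]
where $A=dz(T\,dz)$ and $B=dz(T\,d\overline z)$ do not depend on $j$. We have
\[
 \gamma(\p_{\overline z},\p_{\overline z})=0,\qquad
 (\mathcal L_Y\gamma)(\p_{\overline z},\p_{\overline z})=e^{2\omega}\,\op\big(dz(Y)\big).
\]
Thus \eqref{eq:conf} implies $\op(A\,\p\phi_j+B\,\op\phi_j)=R\phi_j$, with $R=e^{-2\omega}K(\p_{\overline z},\p_{\overline z})$. The equation $L\phi_j=0$ reads $\p\op\phi_j=Q\phi_j$, with $Q=e^{2\omega}q/4$. Consequently
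\[
 B\,\op^{\,2}\phi_j+(\op B)\,\op\phi_j+(\op A)\,\p\phi_j+(AQ-R)\phi_j=0,\qquad j=1,\dots,m.
\]
By (ii), the vectors $(\phi_j,\p\phi_j,\op\phi_j,\p^2\phi_j,\op^{\,2}\phi_j)$ span $\C^5$ over $\C$ at each point. All the coefficients above must therefore vanish. In particular,
\[
 B=0,\qquad\op A=0.
\]

So in each chart the zeros of $T$ are those of the holomorphic function $A$. In a boundary chart $A$ vanishes on a smooth boundary arc. Its extension by zero across the arc is holomorphic, and hence $A$ vanishes near the arc. The identity theorem and the connectedness of $\Sigma$ give $T=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We decrease $\delta$ so that Section \ref{sec:wp} applies to both metrics. For a given boundary value, $u_\beta$, $W_\beta$, $\gamma_\beta$, $n_\beta$ and $L_\beta$ denote the quantities of Section \ref{sec:prelim} for the minimal graph in $N_\beta$.

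\subsection{Step 1: Conformal maps between the minimal graphs}

We claim that, for every $f\in U_\delta$, the metrics $\gamma_1,\gamma_2$ induce the same length element on $\p\Sigma$ and
\begin{equation}\label{eq:bdata}
 \Lambda_{L_1}=\Lambda_{L_2},\qquad W_1=W_2\ \text{ and }\ \p_{n_1}u_1=\p_{n_2}u_2\ \text{ on }\p\Sigma.
\end{equation}
First let $f\equiv s$ be constant, $|s|<\delta$. Then $a=0$, and $b$ and $W$ are the same for both metrics. By \eqref{eq:linDN}, $\Lambda_{L_1}-\Lambda_{L_2}$ is a multiplication operator. For this $f$ we have $|\p_t|_{\gamma_\beta}=|\p_t|_{g_\beta(\cdot,s)}$, so Lemma \ref{lem:boundary} gives
\[
 |\p_t|_{g_1(\cdot,s)}=|\p_t|_{g_2(\cdot,s)}\quad\text{on }\p\Sigma,\qquad|s|<\delta.
\]
It follows that $\tau$, $a$, $b$ and $W|_{\p\Sigma}$ are the same for both metrics for every $f\in U_\delta$. Now \eqref{eq:linDN} and Lemma \ref{lem:boundary} give the equality of the length elements and of the maps $\Lambda_{L_\beta}$. Applying \eqref{eq:nu} to $u_\beta$ expresses $\p_{n_\beta}u_\beta$ in terms of $a$ and $b$. This proves the claim.

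By Lemma \ref{lem:runge}, choose a full family $v_1,\dots,v_m$ for the Jacobi operator of $\{0\}\times\Sigma_1$. Set
\[
 f_j=v_j|_{\p\Sigma},\qquad f_\eps=\sum_{j=1}^m\eps_jf_j,
\]
where $\eps$ ranges over a small ball $\mathcal B\subset\R^m$ centered at $0$. From now on all quantities refer to the boundary value $f_\eps$. By \eqref{eq:jacobi}, the functions
\[
 \phi_{\beta,j}=W_\beta^{-1}\p_{\eps_j}u_\beta
\]
solve $L_\beta\phi_{\beta,j}=0$. Their boundary values $f_j/W_\beta$ do not depend on $\beta$. By \eqref{eq:bdata} and Corollary \ref{cor:linear}, for each $\eps$ there is a $C^2$ diffeomorphism $F_\eps:\Sigma_1\to\Sigma_2$, equal to the identity on $\p\Sigma$, such that
\begin{equation}\label{eq:Feps}
 F_\eps^*\gamma_2=c\gamma_1,\qquad c|_{\p\Sigma}=1,\qquad \phi_{2,j}\circ F_\eps=\phi_{1,j}=:\phi_j.
\end{equation}
At $\eps=0$ we have $\phi_j=v_j$. After shrinking $\mathcal B$, the $\phi_j$ thus form a full family for $L_1$ for every $\eps\in\mathcal B$.

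The map $(\eps,x)\mapsto F_\eps(x)$ is smooth. To see this, consider the smooth proper maps
\[
 E_\beta:\mathcal B\times\Sigma_\beta\to\mathcal B\times\R^m,\qquad
 E_\beta=(\eps,\phi_{\beta,1},\dots,\phi_{\beta,m}).
\]
By (i) and \eqref{eq:Feps}, they restrict to embeddings on each slice $\{\eps\}\times\Sigma_\beta$. They are therefore injective immersions, and so embeddings. By \eqref{eq:Feps} they have the same image, and $(\eps,F_\eps(x))=E_2^{-1}(E_1(\eps,x))$ is smooth.

\subsection{Step 2: The tangential velocities agree}

We parametrize both families of minimal graphs by $Z=\mathcal B\times\Sigma_1$, using the maps $\iota_\beta:Z\to N_\beta$,
\[
 \iota_1(\eps,x)=\big(u_1(\eps,x),\,x\big),\qquad
 \iota_2(\eps,x)=\big(u_2(\eps,F_\eps(x)),\,F_\eps(x)\big).
\]
Let $\xi_\beta(\eps,x)$ be the upward unit normal of the graph at $\iota_\beta(\eps,x)$. Let $\hat\gamma_\beta$ and $\hat\eta_\beta$ be the first and second fundamental forms of the immersion $\iota_\beta(\eps,\,\cdot\,)$. Thus $\hat\gamma_1=\gamma_1$ and $\hat\gamma_2=c\gamma_1$.

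Differentiating $F_\eps$ contributes only a tangential term to $\p_{\eps_j}\iota_2$. By \eqref{eq:Feps}, the normal component of $\p_{\eps_j}\iota_\beta$ is therefore $\phi_j$ for both values of $\beta$:
\begin{equation}\label{eq:velocity}
 \p_{\eps_j}\iota_\beta=\phi_j\xi_\beta+d\iota_\beta(X_{\beta,j}).
\end{equation}
Here the $X_{\beta,j}$ are vector fields on $\Sigma_1$ depending on $\eps$. Equivalently, the vector fields $V_{\beta,j}=\p_{\eps_j}-X_{\beta,j}$ on $Z$ satisfy
\begin{equation}\label{eq:V}
 d\iota_\beta(V_{\beta,j})=\phi_j\xi_\beta.
\end{equation}
For each fixed $\eps$, we check the hypotheses of Lemma \ref{lem:rigid} for
\[
 Y_j=X_{2,j}-X_{1,j}=V_{1,j}-V_{2,j}.
\]

\smallskip
\noindent\emph{Boundary values.} For $x\in\p\Sigma$ we have $\iota_\beta(\eps,x)=(f_\eps(x),x)$, and so $\p_{\eps_j}\iota_\beta=f_j\p_s$. Since $\p_s$ is the ambient gradient of $s$, its tangential part along a graph is the intrinsic gradient of the height function. Thus
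\[
 X_{1,j}=f_j\nabla^{\gamma_1}u_1,\qquad dF_\eps(X_{2,j})=f_j\nabla^{\gamma_2}u_2\qquad\text{on }\p\Sigma.
\]
At boundary points, $dF_\eps$ is an isometry which fixes $\p_t$ and sends $n_1$ to $n_2$. The functions $u_1$ and $u_2$ have the same boundary values and, by \eqref{eq:bdata}, the same normal derivatives. Hence $Y_j=0$ on $\p\Sigma$.

\smallskip
\noindent\emph{Symmetry.} The Levi-Civita connection of $\og_\beta$ is torsion free, so \eqref{eq:V} gives
\[
 d\iota_\beta\big([V_{\beta,j},V_{\beta,k}]\big)
 =\nabla_{V_{\beta,j}}(\phi_k\xi_\beta)-\nabla_{V_{\beta,k}}(\phi_j\xi_\beta),
\]
where $\nabla$ is the covariant derivative along $\iota_\beta$. The bracket has no $\eps$-components, so the left side is orthogonal to $\xi_\beta$. So is every covariant derivative of the unit vector $\xi_\beta$. Taking normal components, we find
\[
 V_{\beta,j}\phi_k=V_{\beta,k}\phi_j,\qquad\beta=1,2.
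\]
The difference of these two identities is \eqref{eq:sym}.

\smallskip
\noindent\emph{Conformality.} By \eqref{eq:velocity}, the first variation of the induced metric is
\[
 \p_{\eps_j}\hat\gamma_\beta=2\phi_j\hat\eta_\beta+\mathcal L_{X_{\beta,j}}\hat\gamma_\beta.
\]
Substitute $\hat\gamma_2=c\gamma_1$ in the identity for $\beta=2$, divide by $c$, and subtract the identity for $\beta=1$. The result is
\[
 \mathcal L_{Y_j}\gamma_1=2\phi_j\big(\hat\eta_1-c^{-1}\hat\eta_2\big)+(V_{2,j}\log c)\,\gamma_1,
\]
which has the form \eqref{eq:conf}.

\smallskip
Lemma \ref{lem:rigid} now shows that $V_{1,j}=V_{2,j}=:V_j$ on all of $Z$.

\subsection{Step 3: The ambient isometry}

Every tangent vector of $Z$ can be written uniquely as $\sum_ja_jV_j+X$, with $X$ tangent to $\Sigma_1$. By \eqref{eq:V}, its image under $d\iota_\beta$ vanishes exactly when $\sum_ja_j\phi_j=0$ and $X=0$. Hence
\begin{equation}\label{eq:kernels}
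 \ker d\iota_1=\ker d\iota_2.
\end{equation}

Fix $x_0\in\Sigma_1$, possibly on the boundary. After renumbering, $v_1(x_0)\neq0$. Near $(0,x_0)\in Z$ we may then replace the coordinate $\eps_1$ by $s=u_1(\eps,x)$. In the new coordinates, $\iota_1$ is the projection $(s,\eps_2,\dots,\eps_m,x)\mapsto(s,x)$. Let $U$ be a small coordinate box about $(0,x_0)$ on which $\phi_1\ne0$. By \eqref{eq:kernels}, $\iota_2$ is independent of $\eps_2,\dots,\eps_m$ on $U$. Thus
\[
 \iota_2=\Psi\circ\iota_1\quad\text{on }U,
\]
where $\Psi$ is a smooth map from a neighborhood of $(0,x_0)$ in $N_1$ to $N_2$. Differentiating along $V_1$ and using \eqref{eq:V}, we get
\begin{equation}\label{eq:normals}
 d\Psi(\xi_1)=\xi_2\quad\text{on }U.
\end{equation}

The $1$-jets of the $v_j$ span $\R\oplus T^*_{x_0}\Sigma_1$. By the implicit function theorem, with $x$ as a parameter, the image of $U$ under $(\eps,x)\mapsto(x,u_1,d_xu_1)$ contains a neighborhood of $(x_0,0,0)$. In view of \eqref{eq:graph}, at each point $p\in N_1$ near $(0,x_0)$ the normals $\xi_1$ occurring in \eqref{eq:normals} cover a nonempty open subset of the unit sphere of $T_pN_1$. Their images $\xi_2$ are unit vectors. So the quadratic form $\Psi^*\og_2-\og_1$ vanishes on an open cone in $T_pN_1$, and hence it is zero. We have shown that
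\[
 \Psi^*\og_2=\og_1\quad\text{near }(0,x_0).
\]

Let $F=F_0$. Setting $\eps=0$ gives $\Psi(0,x)=(0,F(x))$, and $d\Psi(\p_s)=\p_s$ at $s=0$. The $s$-lines are geodesics of both metrics, and $\Psi$ preserves geodesics. Therefore
\[
 \Psi(s,x)=(s,F(x))
\]
near $(0,x_0)$, and \eqref{eq:conclusion} holds there. The map $F$ does not depend on $x_0$ and $\Sigma_1$ is compact, so \eqref{eq:conclusion} holds on $\Sigma_1$ for some $s_0>0$. Evaluating \eqref{eq:conclusion} and its $s$-derivative at $s=0$ shows that $F$ is an isometry and that $F^*\eta_2=\eta_1$. This proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:main2}}

The domain $\Omega$ was used only in Corollary \ref{cor:linear}. By \cite[Theorem 1.1]{CLT}, if $\Lambda_{L_1}=\Lambda_{L_2}$ on two compact connected orientable surfaces with a common boundary, then there is a boundary fixing diffeomorphism $F$ with $F^*\gamma_2=c\gamma_1$, $q_1=cF^*q_2$ and $c|_{\p\Sigma}=1$. So Corollary \ref{cor:linear} holds for such surfaces, and Steps 1--3 apply unchanged.

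In the situation of the second claim, $F$ is a conformal automorphism of $\Sigma_1$ which fixes the boundary. Composition with $F$ then fixes every harmonic function. Harmonic functions separate points by Lemma \ref{lem:runge}, so $F=\Id$, and the claim follows. \qed

\appendix

\section{Proofs of two standard lemmas}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Let $L=\Delta_\gamma+q$ be nondegenerate, with $\gamma=dr^2+\rho^2dt^2$ near the boundary. We show that, as the integer $k$ tends to $+\infty$,
\begin{equation}\label{eq:symbol}
 e^{-ikt}\Lambda_Le^{ikt}=k\,\rho(t,0)^{-1}+O_{L^2(\p\Sigma)}(k^{-1/2}).
\end{equation}
Choose $\psi=t+r\psi_1(t)+r^2\psi_2(t)$ so that $\p_r\psi=i\rho^{-1}\p_t\psi+O(r^2)$. This determines $\psi_1=i/\rho(t,0)$ and then $\psi_2$. We have
\begin{gather*}
 \gamma^{-1}(d\psi,d\psi)=(\p_r\psi)^2+\rho^{-2}(\p_t\psi)^2=O(r^2),\\
 -\rho\Delta_\gamma\psi=\p_r\big(i\p_t\psi+O(r^2)\big)+\p_t\big(-i\p_r\psi+O(r^2)\big)=O(r).
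\end{gather*}
On a thin collar, $\operatorname{Im}\psi\geq c_0r$ with $c_0>0$. Let $\chi(r)$ be a cutoff supported in this collar and equal to $1$ near $r=0$. Then
\[
 |L(\chi e^{ik\psi})|\leq C(1+kr+k^2r^2)e^{-c_0kr},
\]
and the right side has $L^2$ norm $O(k^{-1/2})$. By the $H^2$ estimate for the Dirichlet problem, the solution with boundary value $e^{ikt}$ is $\chi e^{ik\psi}+O_{H^2}(k^{-1/2})$. Applying $\p_n=-\p_r$ and the trace theorem gives \eqref{eq:symbol}.

If $\Lambda_{L_1}-\Lambda_{L_2}$ is multiplication by $\mu$, then \eqref{eq:symbol} yields $\mu=k(\rho_1^{-1}-\rho_2^{-1})+o(1)$ in $L^2(\p\Sigma)$. Hence $\rho_1=\rho_2$ on $\p\Sigma$ and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:runge}]
Extend $\gamma$ and $q$ smoothly to a closed connected surface $M\supset\Sigma$. Let $P=L+i\chi$, where $\chi\geq0$ is smooth, supported in $M\setminus\Sigma$ and not identically zero. We use unique continuation \cite{Aron}: a solution of $Pv=0$ on a connected open set is zero if it vanishes on a nonempty open subset. If $Pv=0$ on $M$, then $\int\chi|v|^2=\operatorname{Im}\int\overline v\,Pv=0$, and so $v=0$. Since $P$ is elliptic of index zero, it is invertible on $C^\infty(M)$.

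Let $S\subset\Sigma$ be finite. Let $\ell$ be a linear functional of the $2$-jets at the points of $S$ which annihilates all smooth solutions of $Lv=0$ on $\Sigma$. We claim that
\begin{equation}\label{eq:annihilator}
 \ell(v)=\sum_{x\in S}c_x\,Lv(x)
\end{equation}
for some constants $c_x$. Define a distribution on $M$ by $G(w)=\ell(P^{-1}w)$. If $w$ is supported in $M\setminus\Sigma$, then $P^{-1}w$ is a solution on $\Sigma$. Thus $G=0$ on $M\setminus\Sigma$. Since $P$ is its own transpose, $PG=\ell$. So $G$ is a smooth solution on the connected set $M\setminus S$, and it vanishes there by unique continuation. Hence $G$ is a finite combination of derivatives of point masses on $S$. The elliptic operator $P$ raises the order of such a distribution by exactly two, and $\ell$ has order at most two. Therefore $G=\sum c_x\delta_x$, which is \eqref{eq:annihilator}.

Taking $S=\{x\}$, we see that the $2$-jets of solutions at $x$ span the hyperplane $Lv(x)=0$. For $x\neq y$, the functional $v\mapsto v(x)-v(y)$ is not of the form \eqref{eq:annihilator}, so solutions separate points. Since $L$ is real, both statements hold for real solutions.

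By compactness, finitely many real solutions satisfy (ii). They define an immersion, and so they separate all pairs of distinct points in a neighborhood of the diagonal of $\Sigma\times\Sigma$. The remaining pairs form a compact set, and finitely many further solutions separate them. The enlarged family is full.
\end{proof}

\end{document}
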